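# Reflected stochastic evolution equations in arbitrary closed convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of probabilistically strong solutions of stochastic evolution equations reflected in a closed convex subset $K$ of a Hilbert space. The set may be unbounded, nonsmooth and without interior. The coefficients are fully locally monotone, the noise may depend on the gradient, and the Gelfand triple need not be compact. If $K$ has an interior point, the reflection term has bounded variation and the solution is a classical Skorokhod solution. For every $K$ without interior points we construct a bounded noise for which bounded variation fails.

## 1. Introduction

Let $V\subset H\subset V^*$ be a Gelfand triple and let $K\subset H$ be closed and convex. We study
$$du=A(t,u)\,dt+B(t,u)\,dW+dL,\qquad u(t)\in K,\qquad u(0)=u_0, \tag{1.1}$$
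where $dL$ acts along inward normals of $K$.

### Known results

Brzeźniak and Zhang [BZ] solved (1.1) when $K$ is the unit ball, $A$ is of two-dimensional Navier–Stokes type, and $B$ is Lipschitz on $H$. They showed that $\mathbb E\,\mathrm{Var}_H(L)^2<\infty$. Their Remark 1.2 leaves gradient noise open.

The strongest extension known to us is due to Li, Li and Zhang [LLZ, Theorem 4.1]. It allows the fully locally monotone drifts of Röckner, Shang and Zhang [RSZ]. It still requires the unit ball and $H$-Lipschitz noise, and it assumes that $V\subset H$ is compact. Both proofs use that the projection onto a ball is radial.

Other sets have been treated under stronger assumptions on the equation.

- X. Zhang [Z] allows maximal monotone constraints whose domain has an interior point, with a globally monotone operator $V\to V^*$ and $H$-Lipschitz noise.
- Răşcanu [R] constructs generalized solutions for maximal monotone drifts with $H$-Lipschitz perturbations and noise, under an interior-type condition in an auxiliary space. See also [BR, GPS], and [BDT] for additive noise.
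- Scalar obstacle problems are treated in [HP, DMZ].

Even without a constraint, [RSZ] requires a compact embedding and, for gradient noise, a smallness condition. Gradient noise is treated under other structural assumptions in [AV] and [GG, §3.2].

### What is new

We remove the three restrictions of [LLZ] simultaneously.

1. **The set.** $K$ is any closed convex set in which $K\cap V$ is dense. The density is automatic if $K$ has an interior point. The projection onto $K$ need not preserve $V$.
2. **The noise.** Gradient noise is allowed with no smallness beyond the usual monotonicity and coercivity inequalities. This answers the question in [BZ, Remark 1.2].
3. **Compactness.** None is assumed. For $K=H$, this also removes compactness from the strong existence and uniqueness theorem of [RSZ].

When $K$ has an interior point, we obtain Skorokhod solutions as in [BZ, LLZ]. If $K$ is also bounded, their second moment of $\mathrm{Var}_H(L)$ improves to an exponential moment. Theorem 3 shows that an interior point is necessary for that notion of solution. For general $K$ we use an energy formulation of the Skorokhod condition, which is equivalent to it when $K$ has an interior point. Our noise is Hilbert–Schmidt, so space-time white noise is not covered.

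### Method

We take weak limits of the weighted moments of order $0$, $1$ and $2$ of approximate solutions. A quadratic variation argument shows that the limiting variance is zero. This one estimate gives both strong convergence and uniqueness.

Several ingredients are borrowed. Constant test points come from Bénilan's integral solutions [B]. The reduction of a generalized limit to a single state follows DiPerna's strategy [D]. We also use Schmalfuss's exponential weight [S], Minty's trick and, as in [LLZ], Mazur's lemma. Bounding the variation by means of an interior ball is classical; see [C, R].

## 2. Setting and results

Let $H$ and $U$ be separable real Hilbert spaces. Let $V$ be a separable reflexive Banach space, continuously and densely embedded in $H$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norms and inner products of $H$, $U$ and the Hilbert–Schmidt space $L_2(U,H)$. The norms of $V$ and $V^*$ are $\|\cdot\|$ and $\|\cdot\|_*$, and their pairing is $\langle\cdot,\cdot\rangle$. We put $\|x\|=\infty$ for $x\in H\setminus V$.

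Fix $T>0$ and a cylindrical Wiener process $W$ on $U$, on a filtered probability space satisfying the usual conditions. "Almost everywhere" and "in measure" refer to $dt\otimes\mathbb P$ unless $\omega$ is fixed.

Let $K\subset H$ be nonempty, closed and convex, with $K_V:=K\cap V$ dense in $K$. Let
$$A:[0,T]\times\Omega\times K_V\to V^*,\qquad B:[0,T]\times\Omega\times K_V\to L_2(U,H)$$
be progressively measurable. We suppress $(t,\omega)$.

Fix $\alpha\in(1,\infty)$ with conjugate exponent $\alpha'$, a constant $c>0$ and a point $o\in K_V$. Fix also $f\in L^1(0,T)$ with $f\ge1$ and a continuous nondecreasing $\Psi:[0,\infty)\to[1,\infty)$. Put
$$r(x)=(f(t)+\|x\|^\alpha)\,\Psi(|x|).$$
We assume, for almost every $(t,\omega)$ and all $x,y\in K_V$:

- **(H1)** $A$ is continuous from $(K_V,\|\cdot\|)$ to $V^*$ with its weak topology.
- **(H2)** $2\langle A(x)-A(y),x-y\rangle+|B(x)-B(y)|^2\le (r(x)+r(y))|x-y|^2$.
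- **(H3)** $2\langle A(x),x-o\rangle+|B(x)|^2\le f(t)(1+|x|^2)-c\|x\|^\alpha$.
- **(H4)** $\|A(x)\|_*^{\alpha'}+|B(x)|^2\le r(x)$.

If (H2) and (H4) hold on all of $V$, then (H1) follows from the usual hemicontinuity. Indeed, let $x_n\to x$ in $V$ and let $\xi$ be a weak cluster point of the bounded sequence $A(x_n)$. Then (H2) with $y=x-\theta z$ gives $\langle \xi-A(x-\theta z),z\rangle\le O(\theta)$ as $\theta\downarrow0$, for every $z\in V$. Hence $\xi=A(x)$. In particular, the hypotheses of [LLZ] imply (H1)–(H4).

Let $u_0$ be $\mathcal F_0$-measurable and $K$-valued. A process $u$ is *admissible* if it is adapted, $K$-valued and continuous in $H$, starts at $u_0$, and satisfies $\int_0^T\|u\|^\alpha dt<\infty$ a.s. Inside integrals we replace $u$ by $o$ on the null set where $u\notin V$. For admissible $u$ define the continuous $V^*$-valued process
$$L_t=u_t-u_0-\int_0^tA(u)\,ds-\int_0^tB(u)\,dW .$$

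Let $P$ be the orthogonal projection onto the closed linear span of $K-K$. Thus $P=I$ if $K$ has an interior point. For $v\in K_V$ define $\Lambda^v$ by
$$|u_t-v|^2+2\Lambda^v_t=|u_0-v|^2+\int_0^t\big[2\langle A(u),u-v\rangle+|PB(u)|^2\big]ds+2\int_0^t(u-v,B(u)\,dW). \tag{2.1}$$
Formally, $\Lambda^v=\int(v-u,dL)$. Expanding the squares gives
$$\Lambda^v-\Lambda^{v'}=\langle L,v-v'\rangle . \tag{2.2}$$

**Definition.** Let $u$ be admissible.

- $u$ is a *solution* of (1.1) if $\Lambda^v$ is a.s. nondecreasing for every $v\in K_V$.
- $(u,L)$ is a *Skorokhod solution* if, a.s., $L$ is $H$-valued and of bounded variation in $H$, and $\int_0^T(\phi-u,dL)\ge0$ for all $\phi\in C([0,T];K)$.

The second notion is that of [BZ, LLZ], with their moment requirement omitted. In that case $L$ is continuous in $H$, since it has one-sided limits in $H$ and is continuous in $V^*$. By separability and (2.2), the null sets can be chosen independently of $v$ and $\phi$.

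**Theorem 1.** *Assume (H1)–(H4).*

*(a) For every $\mathcal F_0$-measurable $K$-valued $u_0$, equation (1.1) has exactly one solution. If initial values converge in probability in $H$, the solutions converge in probability in $C([0,T];H)$.*

*(b) If $K$ is bounded, then for every $v\in K_V$ there is $\varepsilon>0$ such that*
$$\mathbb E\exp\Big(\varepsilon\Lambda^v_T+\varepsilon\int_0^T\|u\|^\alpha dt\Big)<\infty .$$

*(c) If $|B(x)|^2\le C\big(f(t)(1+|x|^2)+\|x\|^\alpha\big)$, then*
$$\mathbb E\Big[\sup_{t\le T}|u_t|^2+\int_0^T\|u\|^\alpha dt+\Lambda^o_T\Big]\le C'(1+\mathbb E|u_0|^2).$$

**Theorem 2.** *Assume (H1)–(H4), and let $u$ be the solution.*

*(a) There is a sequence of deterministic grids $(t_i)$, with mesh tending to zero, along which a.s.*
$$\Lambda^v_t=\lim\sum_{t_{i+1}\le t}\langle L_{t_{i+1}}-L_{t_i},\,v-u_{t_i}\rangle\qquad\text{for all }t\le T,\ v\in K_V .$$

*(b) Let $X\subset V$ be a subspace with a norm $|\cdot|_X$. Suppose that $v_0\in K_V$, $\varrho>0$, and $v_0+z\in K$ for all $z\in X$ with $|z|_X\le\varrho$. Then a.s.*
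$$\varrho\,|\langle L_t-L_s,z\rangle|\le |z|_X\,(\Lambda^{v_0}_t-\Lambda^{v_0}_s)\qquad(s\le t,\ z\in X).$$

*(c) Every Skorokhod solution is a solution.*

*(d) If $K$ has an interior point in $H$, then $(u,L)$ is the unique Skorokhod solution. Moreover $dL=\nu\,d|L|$, where for $d|L|$-almost every $t$ we have $u_t\in\partial K$ and $\nu_t$ is an inward unit normal at $u_t$. If $K$ is also bounded, then $\mathbb E\exp(\varepsilon\,\mathrm{Var}_H(L;[0,T]))<\infty$ for some $\varepsilon>0$.*

**Theorem 3.** *Let $K\subset H$ be any nonempty closed convex set with empty interior, and let $u_0\in K$. Take $V=H$ and $U=\mathbb R$. There is a progressive $H$-valued process $\sigma$ with $|\sigma|\equiv1$ such that $du=\sigma\,dW+dL$ has no Skorokhod solution in $K$ starting at $u_0$.*

**Corollary 4.** *Suppose that $A$ and $B$ are defined and satisfy (H1)–(H4) on all of $V$, with $o\in K_V$.*

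*(a) The unconstrained equation $du=A(u)\,dt+B(u)\,dW$ has a unique adapted solution with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$, for every $\mathcal F_0$-measurable initial value in $H$.*

*(b) Let $P=I$, and let $\Pi$ be the metric projection onto $K$. The solutions of*
$$dx_n=[A(x_n)-n(x_n-\Pi x_n)]\,dt+B(x_n)\,dW,\qquad x_n(0)=u_0,$$
*satisfy $|x_n-u|\to0$ in measure, where $u$ solves (1.1).*

## 3. Preliminaries

**Normalization.** Translate by $o$, adjusting $f$, $c$ and $\Psi$. Then replace $H$ by $PH$, $V$ by $V\cap PH$, $A(x)$ by its restriction to $V\cap PH$, and $B$ by $PB$. This preserves the hypotheses, the processes $\Lambda^v$, and the pairings of $L$ with differences of points of $K_V$. It takes a Skorokhod solution $(u,L)$ to a Skorokhod solution $(u,PL)$.

In the proofs of Theorems 1 and 2 and Corollary 4 we may therefore assume $o=0$ and $P=I$. After replacing $\Psi(s)$ by $(1+s)^4\Psi(s)$, we also have
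$$f(t)(1+|x|)^4+\|x\|^\alpha\le r(x),\qquad (1+|x|^2)|B(x)|^2\le r(x). \tag{3.1}$$

Fix a sequence $v_1=0,v_2,\dots$ that is dense in $K_V$ for the norm of $V$. Let $P_k$ be the orthogonal projection onto $H_k=\operatorname{span}\{v_1,\dots,v_k\}$. Then $P_k\to I$ strongly in $H$.

We use two standard facts. Stochastic integrals converge uniformly in probability when their integrands converge in $L^2(0,T)$ in probability. Also, for $M=\int b\,dW$, the sums $\sum_{t_{i+1}\le t}|M_{t_{i+1}}-M_{t_i}|^2$ converge uniformly in probability to $\int_0^t|b|^2ds$ as the mesh tends to zero.

**Lemma 3.1 (stochastic Gronwall inequality).** *Let $X,\rho\ge0$ be progressive, with $\int_0^T\rho(1+X)\,dt<\infty$ a.s. Let $\eta\ge0$ be continuous, adapted and nondecreasing, and let $N$ be a continuous local martingale with $N_0=0$. Put $Y_t=\eta_t+\int_0^t\rho X\,ds+N_t$. If $X\le Y$ almost everywhere, then $Y\ge0$, and for $\varepsilon,\delta>0$,*
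$$\mathbb P\Big(\sup_{t\le T}e^{-\int_0^t\rho\, ds}\,Y_t\ge\varepsilon\Big)\le\frac\delta\varepsilon+\mathbb P(\eta_T>\delta).$$

*Proof.* Continuity gives $Y\ge0$. With $E_t=e^{-\int_0^t\rho\,ds}$, the product rule gives $0\le EY\le\eta+\int E\,dN$. Let $\tau=\inf\{t:\eta_t>\delta\}$. Then $\delta+\int_0^{t\wedge\tau}E\,dN$ is a nonnegative local martingale starting at $\delta$. Apply the maximal inequality to it. ∎

**Lemma 3.2.** *For almost every $\omega$ the following holds. If $K_V$-valued functions $z_n,z$ are uniformly bounded in $H$ and $z_n\to z$ in $L^\alpha(0,T;V)$, then*
$$r(z_n)\to r(z)\ \text{in }L^1,\qquad B(z_n)\to B(z)\ \text{in }L^2,\qquad A(z_n)\rightharpoonup A(z)\ \text{in }L^{\alpha'}(0,T;V^*).$$

*Proof.* By (H2) and (H4), $B$ is continuous on $(K_V,\|\cdot\|)$. Every subsequence of $(z_n)$ has a further subsequence that converges almost everywhere in $V$ and has an $L^\alpha$ majorant. Now use (H1), (H4) and dominated convergence. ∎

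For a grid $t_0<\dots<t_j$ write $u_i=u_{t_i}$ and $\Delta_iu=u_{t_{i+1}}-u_{t_i}$, and likewise for other processes. The symbols $u_0$, $a_0$ and $D_0$ always denote values at time $0$. For the $n$-th grid of a sequence put
$$u^n=\sum_iu_i1_{[t_i,t_{i+1})},\qquad u^{n+}=\sum_iu_{i+1}1_{[t_i,t_{i+1})}.$$
The next lemma is Doob's shifted grid argument; compare [LR, Lemma 4.2.6].

**Lemma 3.3 (good grids).** *Let $u$ be measurable, with paths a.s. in $L^\alpha(0,T;V)$. Let $\mathcal T\subset(0,T)$ have full measure, with $u_t\in V$ a.s. for each $t\in\mathcal T$. There are deterministic grids in $\mathcal T$, with mesh tending to $0$ and endpoints tending to $0$ and $T$, such that a.s. $u^n\to u$ and $u^{n+}\to u$ in $L^\alpha(0,T;V)$.*

*Proof.* Extend $u$ by zero to $\mathbb R$. Let $\kappa^-_{h,z}(t)$ and $\kappa^+_{h,z}(t)$ be the left and right neighbours of $t$ in $h(z+\mathbb Z)$. By Fubini's theorem and continuity of translations, a.s.
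$$\int_0^1\|u\circ\kappa^\pm_{h,z}-u\|^\alpha_{L^\alpha}\,dz=\int_0^1\|u(\cdot\pm hz)-u\|^\alpha_{L^\alpha}\,dz\to0\qquad(h\to0).$$
Hence $\int_0^1\mathbb E\big[1\wedge\sum_\pm\|u\circ\kappa^\pm_{h,z}-u\|_{L^\alpha}^\alpha\big]dz\to0$. For almost every $z$, all grid points in $(0,T)$ lie in $\mathcal T$. For $h=1/n$ choose such a $z$ for which the expectation is at most its average. Then pass to an a.s. convergent subsequence. Dropping the two end intervals adds an error tending to zero. ∎

**Lemma 3.4 (lower bound for quadratic variation).** *Let $M=\int b\,dW$, with $b$ progressive and $\int_0^T|b|^2dt<\infty$ a.s. Take deterministic grids with mesh tending to $0$ and endpoints tending to $s$ and $t$. For each grid let $X_i$ be $H$-valued random variables. Suppose that for every $v\in K_V$ the sums $\sum_i|(X_i-\Delta_iM,v)|$ are a.s. bounded along the sequence. Then along a subsequence, a.s., every bounded monotone function $g\ge0$ satisfies*
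$$\liminf\sum_i g(t_{i+1})|X_i|^2\ge\int_s^t g\,|b|^2\,d\tau .$$

*Proof.* For fixed $k$,
$$|X_i|^2\ge|P_kX_i|^2\ge|P_k\Delta_iM|^2-2|\Delta_iM|\,|P_k(X_i-\Delta_iM)| .$$
The sums $\sum_i|P_k(X_i-\Delta_iM)|$ are bounded and $M$ is continuous. So the sum of the last terms tends to zero.

Along a diagonal subsequence, a.s. and for all $k$, the measures $\sum_i|P_k\Delta_iM|^2\delta_{t_{i+1}}$ converge weakly to $1_{[s,t]}|P_kb|^2d\tau$. Since $g$ has only countably many discontinuities, the lower limit is at least $\int_s^tg|P_kb|^2d\tau$. Let $k\to\infty$. ∎

## 4. Mixtures and the variance estimate

Let $(a,u,D,b,m)$ be progressive processes with values in $\mathbb R$, $H$, $\mathbb R$, $L_2(U,H)$ and $U$. One should think of $a$, $u$ and $D$ as the mass, mean and unnormalized variance of a weighted family of solutions driven by the same noise.

Put $M=\int b\,dW$ and $N=\int(m,dW)$. For $v\in K_V$ define
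$$\begin{aligned}
Q(v)&=D+a|u-v|^2,\\
G(v)&=2a\langle A(v),u-v\rangle+2(b,B(v))-a|B(v)|^2+r(v)Q(v),\\
Z_t(v)&=Q_t(v)-\int_0^tG(v)\,ds-2N_t+2(v,M_t).
\end{aligned}$$

**Definition.** The tuple is a *mixture* if there is a measurable set $S\subset[0,T]\times\Omega$ of full measure whose sections $S_\omega$ satisfy the following a.s.

- **(M1)** $0\in S_\omega$ and $\int_0^T(\|u\|^\alpha+|b|^2+|m|^2)\,dt<\infty$. On $S_\omega$, the function $a$ is nonincreasing with positive infimum, $u$ is $K$-valued and bounded in $H$, and $D$ is nonnegative and bounded.
- **(M2)** For all $v\in K_V$, the function $Z(v)$ is nonincreasing on $S_\omega$.

By Lemma 3.2 applied to constant functions, it suffices to check (M2) for $v=v_k$, $k\ge1$.

Put $w=au$ and $q=D+a|u|^2$. Then $Q(v)=q-2(w,v)+a|v|^2$, so $Z(v)$ is *linear in* $(a,w,q,b,m)$. In particular, adding two mixtures in these variables gives a mixture.

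To a progressive process $x$ with $\int_0^Tr(x)\,dt<\infty$ we attach the tuple
$$(a,u,D,b,m)=\big(e,\ x,\ 0,\ eB(x),\ eB(x)^*x\big),\qquad e_t=\exp\Big(-\int_0^tr(x)\,ds\Big). \tag{4.1}$$
Write $G^x$ and $Z^x$ for the corresponding processes. Hypothesis (H2) says exactly that
$$e\big[2\langle A(x),x-v\rangle+|B(x)|^2-r(x)|x-v|^2\big]\le G^x(v). \tag{4.2}$$
By (2.1), the product rule and (4.2), the tuple attached to a solution is a mixture.

For a mixture, let $\mathcal T$ be the set of $t\in(0,T)$ such that a.s. $t\in S_\omega$ and $u_t\in V$. It has full measure.

**Proposition 4.1 (variance estimate).** *For every mixture and every $t\in\mathcal T$, a.s.*
$$D_t+\int_0^t\frac{|b-aB(u)|^2}{a}\,ds\le Y_t:=D_0+\int_0^tr(u)D\,ds+2\int_0^t(m-b^*u,dW). \tag{4.3}$$

*Proof.* For $v\in K_V$,
$$Z(0)-Z(v)=2(au-M,v)-a|v|^2-\int_0^\cdot\big(G(0)-G(v)\big)ds .$$
On $S_\omega$ the functions $Z(0)$, $Z(v)$ and $a$ are bounded and monotone. Hence $(au-M,v)$ has bounded variation there. Since $u$ is bounded, the variables
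$$X_i=a_{i+1}\Delta_iu=\Delta_i(au)-u_i\Delta_ia \tag{4.4}$$
satisfy the hypothesis of Lemma 3.4 along grids in $\mathcal T$.

Take good grids for $u$. Delete the points after $t$ and add $t$ as the last point. Lemma 3.4, with $g$ a monotone extension of $1/a$ from $S_\omega$, gives along a subsequence
$$\liminf\sum_ia_{i+1}|\Delta_iu|^2\ge\int_0^t\frac{|b|^2}a\,ds . \tag{4.5}$$

Apply (M2) on $[t_i,t_{i+1}]$ with $v=u_i$ and sum over $i$. Since $u_i$ is $\mathcal F_{t_i}$-measurable, we obtain
$$D_t-D_{t_0}+\sum_ia_{i+1}|\Delta_iu|^2\le\int_{t_0}^tG(u^n)\,ds+2\int_{t_0}^t(m-b^*u^n,dW). \tag{4.6}$$

We pass to the limit in each term.

- The functions $u^n$ are a.s. uniformly bounded in $H$ and converge to $u$ in $L^\alpha(0,T;V)$. So the stochastic integral converges in probability to the one in (4.3), and a.s. along a further subsequence.
- By Lemma 3.2,
$$\int_{t_0}^tG(u^n)\,ds\to\int_0^t\big[2(b,B(u))-a|B(u)|^2+r(u)D\big]ds .$$
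- For each $v\in K_V$, (M2) gives $D_{t_0}\le Q_{t_0}(v)\le Q_0(v)+o(1)$. Since $K_V$ is dense in $K$, we get $\limsup D_{t_0}\le D_0$.

Combine these limits with (4.5), (4.6) and the identity
$$\frac{|b|^2}a-2(b,B(u))+a|B(u)|^2=\frac{|b-aB(u)|^2}{a}.$$
This proves (4.3). ∎

**Proposition 4.2.** *If a mixture has $D_0=0$, then $D=0$ almost everywhere, and $u$ agrees almost everywhere with a solution starting at $u_0$.*

*Proof.* Apply Lemma 3.1 to (4.3), with $X=D$, $\rho=r(u)$ and $\eta=0$. It gives $Y\equiv0$. Hence $D=0$ and $b=aB(u)$ almost everywhere, and then $m=b^*u$ almost everywhere. Shrink $S$ so that $D=0$ on $S$.

We have $2(B(u),B(v))-|B(v)|^2\le|B(u)|^2$. So a.s., for all $s\le t$ in $S_\omega$ and all $v\in K_V$,
$$\begin{aligned}
a_t|u_t-v|^2-a_s|u_s-v|^2\le{}&\int_s^ta\big[2\langle A(v),u-v\rangle+|B(u)|^2+r(v)|u-v|^2\big]d\tau\\
&+2(N_t-N_s)-2(v,M_t-M_s),
\end{aligned}\tag{4.7}$$
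where now $M=\int aB(u)\,dW$ and $N=\int a(u,B(u)\,dW)$.

*Step 1: continuity.* Fix $\omega$. Use (H4), Young's inequality and the continuity of $M$ and $N$ in (4.7). This gives a constant $C$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
$$|u_t-v|^2\le C\big(|u_s-v|^2+(t-s)\|v\|^\alpha+\varpi(t-s)\big) \tag{4.8}$$
for all $s\le t$ in $S_\omega$ and all $v\in K_V$ with $|v|\le1+\sup_{S_\omega}|u|$.

Let $t\le t'\le t+\delta$, with $t,t'\in S_\omega$. If $t\ge\delta$, choose $s\in S_\omega\cap(t-\delta,t)$ with $\delta\|u_s\|^\alpha\le\int_{t-\delta}^t\|u\|^\alpha d\tau$. Applying (4.8) with $v=u_s$ at both $t$ and $t'$ gives
$$|u_t-u_{t'}|^2\le4C\Big(2\int_{t-\delta}^t\|u\|^\alpha d\tau+\varpi(2\delta)\Big).$$
This tends to zero with $\delta$, uniformly in $t$. If $t<\delta$, take $s=0$ to get
$$|u_t-u_{t'}|^2\le4C\big(|u_0-v|^2+2\delta\|v\|^\alpha+\varpi(2\delta)\big).$$
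This is small if we first choose $v$ close to $u_0$ and then $\delta$ small.

Thus $u$ is uniformly continuous on $S_\omega$. Replace it by its continuous extension, which is $K$-valued. The extension agrees a.s. with the old process at each time in $\mathcal T\cup\{0\}$. It is therefore adapted, and hence admissible.

*Step 2: removal of the weight.* Fix $v\in K_V$, $0\le s<t\le T$ and $\theta\in(0,1)$. Use the points of good grids that lie in $[s,t]$, and put
$$z_i=(1-\theta)u_i+\theta v,\qquad z^n=(1-\theta)u^n+\theta v,\qquad z^\theta=(1-\theta)u+\theta v .$$
Apply (4.7) on $[t_i,t_{i+1}]$ with the test point $z_i\in K_V$, and divide by $a_i$. The left side becomes
$$(1-\theta)|\Delta_iu|^2+\theta\,\Delta_i\big(|u-v|^2\big)-\frac{a_i-a_{i+1}}{a_i}\,|u_{i+1}-z_i|^2 .$$

By (4.4) and Lemma 3.4 with $g=a^{-2}$, we have $\liminf\sum_i|\Delta_iu|^2\ge\int_s^t|B(u)|^2d\tau$ along a subsequence. Moreover, $\sum_i(a_i-a_{i+1})/a_i\le a_0/\inf_{S_\omega} a$. By Step 1,
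$$\limsup\max_i|u_{i+1}-z_i|^2\le\theta^2\sup|u-v|^2 .$$

The sum of the right sides is
$$\int\frac a{a^n}\big[2\langle A(z^n),u-z^n\rangle+|B(u)|^2+r(z^n)|u-z^n|^2\big]d\tau+2\int\frac a{a^n}(u-z^n,B(u)\,dW),$$
with both integrals taken from the first to the last grid point in $[s,t]$. Since $a$ is monotone, $0<a/a^n\le1$ and $a/a^n\to1$ almost everywhere. Also $u-z^n\to\theta(u-v)$ in $L^\alpha(0,T;V)$, boundedly in $H$. By Lemma 3.2 and convergence of the stochastic integrals, a.s.
$$\begin{aligned}
&(1-\theta)\int_s^t|B(u)|^2d\tau+\theta\big(|u_t-v|^2-|u_s-v|^2\big)\\
&\qquad\le\int_s^t\big[2\theta\langle A(z^\theta),u-v\rangle+|B(u)|^2\big]d\tau+2\theta\int_s^t(u-v,B(u)\,dW)+C(\omega)\,\theta^2 .
\end{aligned}$$
Here $C(\omega)<\infty$ does not depend on $\theta$, because $\int_0^Tr(z^\theta)\,d\tau$ is bounded in $\theta$.

Subtract $(1-\theta)\int_s^t|B(u)|^2d\tau$, divide by $\theta$, and let $\theta\to0$ along a sequence. By Lemma 3.2 the result is $\Lambda^v_s\le\Lambda^v_t$ a.s. Since $\Lambda^v$ is continuous, it is a.s. nondecreasing. ∎

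## 5. Proof of Theorem 1

### 5.1 Uniqueness and continuous dependence

By (2.1) and (H3), every solution satisfies
$$|u_t|^2+c\int_0^t\|u\|^\alpha ds+2\Lambda^0_t\le|u_0|^2+\int_0^tf(s)(1+|u|^2)\,ds+2\int_0^t(u,B(u)\,dW). \tag{5.1}$$
Consider solutions whose initial values are bounded in probability. By Lemma 3.1, the quantities $\sup_t|u_t|$, $\int_0^T\|u\|^\alpha dt$ and $\int_0^Tr(u)\,dt$ are then bounded in probability.

Let $u$ and $u'$ be solutions, with weights $e$ and $e'$ as in (4.1). The sum of their mixtures has mean and variance
$$\bar u=\frac{eu+e'u'}{e+e'},\qquad D=\frac{ee'}{e+e'}\,|u-u'|^2 .$$
This $D$ is continuous. Proposition 4.1 and Lemma 3.1 therefore give
$$\mathbb P\Big(\sup_{t\le T}e^{-\int_0^tr(\bar u)ds}D_t\ge\varepsilon\Big)\le\frac\delta\varepsilon+\mathbb P\big(|u_0-u_0'|^2>2\delta\big).$$
Since $\bar u$ is a convex combination of $u$ and $u'$, the preceding bounds control $\int_0^Tr(\bar u)\,dt$ in probability. They also control $1/e_T$ and $1/e'_T$. Uniqueness and continuous dependence follow.

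### 5.2 Convergence of approximate solutions

**Proposition 5.1.** *Let $x_n$ be progressive processes with values almost everywhere in $K_V$. Values in $V$ are allowed if (H1)–(H4) hold on $V$. Assume:*

*(i) The variables $\int_0^Tr(x_n)\,dt$ are finite and bounded in probability, and $\operatorname{dist}(x_n,K)\to0$ in measure.*

*(ii) For each $k$ and $n\ge k$,*
$$Z^{x_n}(v_k)=|u_0-v_k|^2-\Gamma^{n,k}+\epsilon^{n,k},$$
*where $\Gamma^{n,k}\ge0$ is nondecreasing in time and $\epsilon^{n,k}\to0$ in measure as $n\to\infty$.*

*Then (1.1) has a solution $u$, and $|x_n-u|\to0$ in measure.*

*Proof.* By uniqueness, it suffices to prove the conclusion along a further subsequence of an arbitrary subsequence. We may thus assume that the convergences in (i) and (ii) hold almost everywhere.

Let $e_n$ be the weight of $x_n$, and put
$$(a_n,w_n,q_n,b_n,m_n)=e_n\cdot\big(1,\ x_n,\ |x_n|^2,\ B(x_n),\ B(x_n)^*x_n\big).$$
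We have $e_n\le1$ and $\int_0^Te_n\,r(x_n)\,dt\le1$. Hence (3.1) gives the deterministic bound
$$\int_0^T\Big[f\,(a_n^2+|w_n|^2+q_n^2)+\|w_n\|^\alpha+|b_n|^2+|m_n|^2\Big]dt\le C .$$
Pass to a subsequence converging weakly to some $(a,w,q,b,m)$ in the corresponding reflexive space of progressive processes on $[0,T]\times\Omega$. We may also assume that $e_n(T)\rightharpoonup a_*$ in $L^2(\Omega)$.

We claim that $a_*>0$ a.s. For $E=\{a_*=0\}$ and any $R>0$,
$$0=\lim_n\mathbb E[e_n(T)1_E]\ge e^{-R}\Big(\mathbb P(E)-\sup_n\mathbb P\Big(\int_0^Tr(x_n)\,dt>R\Big)\Big).$$
By (i), this forces $\mathbb P(E)=0$.

By Mazur's lemma, there are finite convex combinations of the tuples $(a_j,w_j,q_j,b_j,m_j,e_j(T))$, $j\ge n$, that converge strongly as $n\to\infty$. For fixed $v\in K_V$ we have $\|A(v)\|_*^{\alpha'}+|B(v)|^2+r(v)\le C_vf$. Along a subsequence of the combinations, therefore:

- the first three components converge almost everywhere, and the last converges a.s.;
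- the corresponding processes $M$, $N$ and $\int_0^\cdot G(v_k)\,ds$ converge uniformly a.s., for every $k$.

At $t=0$ set $(a,w,q)=(1,u_0,|u_0|^2)$. Let $S$ consist of $\{0\}\times\Omega$ and the points with $t>0$ at which all the almost everywhere convergences above hold.

On $S_\omega$, the function $a$ is nonincreasing and $a_*\le a\le1$. The point $u=w/a$ is a limit of convex combinations of the points $x_j$, $j\ge n$, so it lies in $K$. By Cauchy–Schwarz, $D=q-|w|^2/a\ge0$.

By linearity and (ii), each $Z(v_k)$ is nonincreasing on $S_\omega$, including at $t=0$. Taking $v_1=0$ shows that $q$ is bounded on $S_\omega$, and hence so are $u$ and $D$.

We have constructed a mixture with $D_0=0$. By Proposition 4.2, $D=0$ almost everywhere and $u$ has a version that is a solution. Finally, weak convergence gives, for every $R$,
$$\mathbb E\int_0^T1_{\{|u|\le R\}}\,e_n|x_n-u|^2dt=\mathbb E\int_0^T1_{\{|u|\le R\}}\big(q_n-2(w_n,u)+a_n|u|^2\big)dt\to\mathbb E\int_0^T1_{\{|u|\le R\}}D\,dt=0 .$$
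Since $1/e_n\le1/e_n(T)$ is bounded in probability, $|x_n-u|\to0$ in measure. ∎

### 5.3 Existence

We use an explicit projected Euler scheme. Let $K_n=\operatorname{conv}\{v_1,\dots,v_n\}$, and let $\Pi_n$ be the metric projection of $H$ onto $K_n$. These sets increase, contain $0$, and have dense union in $K$. Hence $|\Pi_nu_0|\le|u_0|$ and $\Pi_nu_0\to u_0$. Extend $P_n$ to $V^*$ by $(P_n\xi,z)=\langle\xi,z\rangle$ for $z\in H_n$.

Let $h>0$ with $T/h\in\mathbb N$, and set $y_0=\Pi_nu_0$. For $t\in[jh,(j+1)h)$ put
$$x_t=y_{jh},\qquad y_t=y_{jh}+\int_{jh}^tP_nA(x)\,ds+\int_{jh}^tP_nB(x)\,dW .$$
At the end of each step put $y_{(j+1)h}=\Pi_n\,y_{(j+1)h-}$, and let $x_T=y_T$.

The set $K_n$ is compact in $V$. So there is a constant $C_n\ge1+\operatorname{diam}_HK_n$ such that $|P_nA|+|B|^2+r\le C_nf$ on $K_n$. Consequently $\sup_t\mathbb E|y_t-x_t|^2\to0$ as $h\to0$, for fixed $n$. Choose $h=h_n$ so that
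$$C_n^4\sup_t\mathbb E|y_t-x_t|^2\le1/n, \tag{5.2}$$
and let $x_n$ be the resulting process $x$.

For $v\in K_n$, the projection steps do not increase $|y-v|$. Itô's formula in $H_n$ gives the following inequality between increments:
$$d|y-v|^2\le\big[2\langle A(x),x-v\rangle+|B(x)|^2+2C_nf|y-x|\big]dt+2(y-v,B(x)\,dW). \tag{5.3}$$

Take $v=0$ and use (H3). Then
$$|y_t|^2+c\int_0^t\|x\|^\alpha ds\le\eta_t+\int_0^t2f|y|^2ds+2\int_0^t(y,B(x)\,dW),$$
where
$$\eta_t=|u_0|^2+\int_0^tf\cdot\big(1+2|y-x|^2+2C_n|y-x|\big)ds .$$
By (5.2), $\eta_T$ is bounded in probability, uniformly in $n$. Lemma 3.1 and the inequality $\sup|x|\le\sup|y|$ give condition (i) of Proposition 5.1.

Next let $v=v_k$ with $k\le n$. We have
$$-r(x)|y-v|^2\le-r(x)|x-v|^2+2C_n^2f|y-x| .$$
By (5.3), the product rule and (4.2), the process
$$e_t|y_t-v|^2-\int_0^t\big[G^x(v)+4C_n^2f|y-x|\big]ds-2\int_0^te\,(y-v,B(x)\,dW)$$
is nonincreasing. Its initial value $|\Pi_nu_0-v|^2$ tends to $|u_0-v|^2$. By (5.2) and the Itô isometry, it differs from $Z^x(v)$ by $O(n^{-1/2})$ in $L^1(dt\otimes\mathbb P)$. This is condition (ii).

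Proposition 5.1 now gives a solution, and Theorem 1(a) is proved.

### 5.4 Moments

For (b), let $K$ be bounded, so that $r(x)\le C(f+\|x\|^\alpha)$ on $K_V$. Fix $v\in K_V$. By (H3), (H4) and Young's inequality,
$$2\langle A(x),x-v\rangle+|B(x)|^2\le Cf-\tfrac c2\|x\|^\alpha .$$
Put $I=\int_0^T\|u\|^\alpha dt$ and $N=2\int(u-v,B(u)\,dW)$. Then
$$2\Lambda^v_T+\tfrac c2I\le C+N_T,\qquad [N]_T\le C(1+I).$$
For a small deterministic $\gamma>0$ it follows that $2\Lambda^v_T+\frac c4I\le C+N_T-\gamma[N]_T$. Since $\mathbb E\exp(2\gamma N_T-2\gamma^2[N]_T)\le1$, this proves (b).

For (c), localize (5.1), take expectations and apply Gronwall's lemma. This bounds
$$\sup_t\mathbb E|u_t|^2+\mathbb E\int_0^T\|u\|^\alpha dt+\mathbb E\Lambda^0_T$$
by $C(1+\mathbb E|u_0|^2)$. The assumption on $B$ gives the same bound for $\mathbb E\int_0^T|B(u)|^2dt$. By the Burkholder–Davis–Gundy inequality, the expected supremum of the martingale in (5.1) is at most $\frac12\mathbb E\sup|u|^2+C\,\mathbb E\int_0^T|B(u)|^2dt$. Absorbing the first term, after localization, proves (c). ∎

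## 6. The reflection term

### Proof of Theorem 2

First let $u$ be any admissible process. Take good grids for $u$ and fix $t\le T$. All sums below are over $t_{i+1}\le t$. Let $\lambda_i$ be the value of $\Delta_i\Lambda^z$ at $z=u_i$. By (2.2),
$$\Delta_i\Lambda^v=\langle\Delta_iL,v-u_i\rangle+\lambda_i . \tag{6.1}$$
The integrals of $\langle A(u),u-u^n\rangle\,ds$ and $(u-u^n,B(u)\,dW)$ tend to zero in probability. So (2.1) gives, a.s. along a subsequence,
$$2\sum_i\lambda_i=\int_0^t|B(u)|^2ds-\sum_i|\Delta_iu|^2+o(1). \tag{6.2}$$
Suppose that $\langle L,v\rangle$ has bounded variation for each $v\in K_V$. Lemma 3.4 then applies with $X_i=\Delta_iu$, $b=B(u)$ and $g=1$. Along a further subsequence,
$$\limsup\sum_i\lambda_i\le0\quad\text{a.s.} \tag{6.3}$$

*(a)* For a solution, $\langle L,v\rangle=\Lambda^v-\Lambda^0$ has bounded variation, and every $\lambda_i$ is nonnegative. By (6.3) with $t=T$, the sum of all the $\lambda_i$ tends to zero. Now sum (6.1) and use the continuity of $\Lambda^v$.

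*(b)* If $z\in X$ and $|z|_X\le\varrho$, then both processes $\Lambda^{v_0\pm z}=\Lambda^{v_0}\pm\langle L,z\rangle$ are nondecreasing. This gives the inequality.

*(c)* Let $(u,L)$ be a Skorokhod solution, so that (6.3) holds. With $M=\int B(u)\,dW$, the equation gives
$$\sum_i|\Delta_iu|^2=\sum_i\int_{t_i}^{t_{i+1}}\langle A(u),u^{n+}-u^n\rangle\,ds+\sum_i(\Delta_iu,\Delta_iL)+\sum_i(\Delta_iu,\Delta_iM).$$
The first sum on the right tends to zero by Lemma 3.3. The second tends to zero because $u$ is continuous and $L$ has bounded variation. The third is at most $\frac12\sum_i|\Delta_iu|^2+\frac12\sum_i|\Delta_iM|^2$.

Hence $\limsup\sum_i|\Delta_iu|^2\le\int_0^t|B(u)|^2ds$ along a subsequence. Together with (6.2) and (6.3), this gives $\sum_i\lambda_i\to0$. By (6.1),
$$\Lambda^v_t=\int_0^t(v-u,dL). \tag{6.4}$$
Both sides are continuous, so a.s. this holds for all $t$. In the Skorokhod condition take $\phi=u+\chi\,(v-u)$, with $\chi\in C([0,T];[0,1])$. We get $\int_0^T\chi\,d\Lambda^v\ge0$ for all such $\chi$. Thus $\Lambda^v$ is nondecreasing.

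*(d)* Choose $v_0\in V$ in the interior of $K$. Apply (b) with $X=V$, equipped with the norm of $H$. It follows that $L$ is $H$-valued and continuous, with
$$\mathrm{Var}_H(L;[0,T])\le\Lambda_T^{v_0}/\varrho .$$
For bounded $K$, the exponential moment follows from Theorem 1(b).

Part (a) now gives (6.4). Hence $\int_s^t(v-u,dL)\ge0$ for all $s\le t$ and $v\in K_V$, and by density for all $v\in K$. Approximating $\phi\in C([0,T];K)$ uniformly by $K$-valued step functions gives the Skorokhod condition. Uniqueness follows from (c) and Theorem 1.

By the Radon–Nikodym theorem in $H$, we can write $dL=\nu\,d|L|$ with $|\nu|=1$. Using a countable dense subset of $K$, we find that for $d|L|$-almost every $t$,
$$(v-u_t,\nu_t)\ge0\qquad\text{for all }v\in K .$$
So $\nu_t$ is an inward unit normal at $u_t$, and $u_t\in\partial K$. ∎

### Proof of Corollary 4

For $K=H$, the radius $\varrho$ in Theorem 2(b) is arbitrary, so $L=0$. Conversely, an admissible process with $L=0$ is a Skorokhod solution. This proves (a). By Theorem 2(a) we also have $\Lambda^v=0$, which is Itô's formula for $|u-v|^2$.

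For (b), note that $x\mapsto x-\Pi x$ is monotone and Lipschitz, and that
$$(x-\Pi x,x-v)\ge\operatorname{dist}(x,K)^2\qquad(v\in K).$$
So the penalized coefficients satisfy (H1)–(H4) on $V$, with a function $\Psi$ depending on $n$, and $x_n$ exists by (a). For $v\in K_V$, Itô's formula gives
$$d|x_n-v|^2+2n\operatorname{dist}(x_n,K)^2dt\le\big[2\langle A(x_n),x_n-v\rangle+|B(x_n)|^2\big]dt+2(x_n-v,B(x_n)\,dW).$$
Take $v=0$. By (H3) and Lemma 3.1, the quantities $\sup|x_n|$, $\int_0^T\|x_n\|^\alpha dt$ and $n\int_0^T\operatorname{dist}(x_n,K)^2dt$ are bounded in probability. This is condition (i) of Proposition 5.1, for the original function $r$. The product rule and (4.2) give condition (ii) with no error term. ∎

### Proof of Theorem 3

Let $\delta_k=6T/(\pi k)^2$, $s_0=0$ and $s_k=\delta_1+\dots+\delta_k$. Then $s_k\uparrow T$. Since $K$ has empty interior, there is a sequence $(z_j)$ in $H\setminus K$ that is dense in $H$. Let $\Pi$ be the metric projection onto $K$.

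For $x\in K$, let $z$ be the first $z_j$ with $|z_j-x|\le\delta_k$, and put $\mathbf n_k(x)=(z-\Pi z)/|z-\Pi z|$. This is a Borel function of $x$. For all $y\in K$,
$$(\mathbf n_k(x),y-x)\le(\mathbf n_k(x),\Pi z-x)\le|\Pi z-\Pi x|\le\delta_k . \tag{6.5}$$

We define $\sigma$ inductively. Suppose it is defined on $[0,s_{k-1})$. The coefficients $A=0$ and $B=\sigma$ satisfy (H1)–(H4) with $\alpha=2$. So Theorem 1 gives a unique solution $u$ on $[0,s_{k-1}]$. Put
$$\sigma_t=\mathbf n_k(u_{s_{k-1}})\qquad\text{for }t\in[s_{k-1},s_k).$$
Let $\sigma_T$ be any fixed unit vector.

Suppose that a Skorokhod solution exists. By Theorem 2(c) and uniqueness, it equals $u$ on each $[0,s_k]$. Pair the equation on $[s_{k-1},s_k]$ with $\mathbf n_k(u_{s_{k-1}})$ and use (6.5). This gives
$$|L_{s_k}-L_{s_{k-1}}|\ge(W_{s_k}-W_{s_{k-1}})^+-\delta_k .$$
The increments of $W$ are independent centred Gaussian variables with standard deviations proportional to $1/k$. By the three-series theorem, the sum of their positive parts is a.s. infinite. Since $\sum_k\delta_k=T$, the variation of $L$ is a.s. infinite. This is a contradiction. ∎

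## 7. Applications

### The equation of Brzeźniak and Zhang with gradient noise

Let $\mathsf A\ge\lambda_1>0$ be self-adjoint on $H$. Put $V=D(\mathsf A^{1/2})$ and $\|x\|=|\mathsf A^{1/2}x|$. As in [BZ], let $F:H\to V^*$ be Lipschitz, and let $\mathsf B:V\times V\to V^*$ be bilinear with
$$\langle\mathsf B(x,y),z\rangle=-\langle\mathsf B(x,z),y\rangle,\qquad|\langle\mathsf B(x,y),z\rangle|\le C\big(\|x\|\,|x|\,\|z\|\,|z|\big)^{1/2}\|y\| .$$

**Corollary 5.** *Let $\sigma:V\to L_2(U,H)$ satisfy*
$$|\sigma(x)-\sigma(y)|^2\le\kappa\|x-y\|^2+C|x-y|^2\qquad\text{with }0\le\kappa<2 .$$
*Let $K$ be any nonempty closed convex set in which $K\cap V$ is dense. Then Theorems 1 and 2 apply to*
$$du+\mathsf Au\,dt=\big[F(u)+\mathsf B(u,u)\big]dt+\sigma(u)\,dW+dL,\qquad u\in K .$$

The main theorem of [BZ] is the case where $\kappa=0$ and $K$ is the unit ball. The condition $\kappa<2$ is the usual stochastic parabolicity condition of the unconstrained theory.

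*Proof.* Put $A(x)=-\mathsf Ax+F(x)+\mathsf B(x,x)$. This map is continuous from $V$ to $V^*$, and $\|\mathsf B(x,x)\|_*\le C\|x\|\,|x|$. Hence (H1) and (H4) hold with $\alpha=2$.

For $z=x-y$ we have $\langle\mathsf B(x,x)-\mathsf B(y,y),z\rangle=\langle\mathsf B(z,y),z\rangle$. Young's inequality therefore gives
$$2\langle A(x)-A(y),z\rangle+|\sigma(x)-\sigma(y)|^2\le-\big(1-\tfrac\kappa2\big)\|z\|^2+C(1+\|y\|^2)|z|^2 . \tag{7.1}$$
This implies (H2). For (H3), take any $o\in K_V$ and put $y=o$ in (7.1). The remaining terms are bounded by $C(1+\|x-o\|)$ and are absorbed by Young's inequality. The growth condition of Theorem 1(c) is immediate. ∎

### Navier–Stokes equations with a speed limit

The hypotheses are needed only on $K_V$, so the constraint can help to verify them. Let $d\ge2$. Let $H$ and $V$ be the divergence-free fields in $L^2(\mathbb R^d;\mathbb R^d)$ and $H^1(\mathbb R^d;\mathbb R^d)$. For $R>0$ put
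$$K=\{x\in H:\|x\|_{L^\infty}\le R\},\qquad\langle A(x),z\rangle=\int_{\mathbb R^d}(x\otimes x-\nabla x):\nabla z\,d\xi .$$
Here $K$ has empty interior and $V\subset H$ is not compact. Mollification shows that $K_V$ is dense in $K$.

On $K$ we have $\|x\otimes x-y\otimes y\|_{L^2}\le2R|x-y|$. So $A:K_V\to V^*$ is Lipschitz, and (7.1) holds for every $\sigma$ as in Corollary 5. Thus the stochastic Navier–Stokes equations with gradient noise and the constraint $\|u\|_{L^\infty}\le R$ are globally well posed in every dimension. By Theorem 2(b), the reflection term has bounded variation in the dual of $(V\cap L^\infty,\|\cdot\|_{L^\infty})$.
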